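\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dft}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{num}[thm]{}

\def\fk{{\mathrm{k}}}
\def\ind{{\rm Ind}}
\def\supp{{\rm supp}}
\def\FF{{\mathbb F}}
\def\ZZ{{\mathbb Z}}
\def\Dd{{\mathcal D}}
\def\Ee{{\mathcal E}}
\def\Ff{{\mathcal F}}
\def\Ii{{\mathcal I}}
\def\Ll{{\mathcal L}}
\def\Pp{{\mathcal P}}
\def\Xx{{\mathcal X}}
\def\Yy{{\mathcal Y}}
\def\tC{\widetilde{C}}
\def\tH{\widetilde{H}}
\def\tL{\widetilde{L}}

\begin{document}

\title[Intervals in subgroup lattices]{On the homotopy types and Lefschetz modules of intervals in subgroup lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every finite simplicial complex $X$ we construct a finite group $G$ and a subgroup $A$ such that the poset of subgroups strictly between $A$ and $G$ is homotopy equivalent to a wedge of six copies of the double suspension of $X$. This disproves Shareshian's conjecture that every such poset has the homotopy type of a wedge of spheres. We deduce that an iterated suspension of $X$ is a wedge summand of the whole subgroup lattice of some finite group. The interval is constructed equivariantly, so the vertices of the summands of its reduced Lefschetz module can be prescribed. We obtain a related result for the complex of $p$-centric and $p$-radical subgroups.
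\end{abstract}

\maketitle

\section{Introduction}

The Tits building of a finite group of Lie type can be assembled either from the unipotent radicals or from the parabolic subgroups. It is homotopy equivalent to a wedge of spheres, and its reduced Lefschetz module is the Steinberg module, up to sign. The parabolic subgroups which contain a given Borel subgroup form a Boolean lattice. The open intervals of this lattice are spheres, and their reduced Euler characteristics are the signs in the familiar alternating sum for the Steinberg module. Both $p$-subgroups and overgroups are available in any finite group, and a basic problem in the theory of subgroup complexes is to decide how much of this picture survives.

The first description leads to the Brown complex of nontrivial $p$-subgroups \cite{qu78}, and to its subcomplex $\Dd_p(G)$ of $p$-centric and $p$-radical subgroups, which models many of the sporadic geometries \cite{bs}. Quillen's conjecture, that the Brown complex is not contractible when $O_p(G)=1$, is proved in the recent preprint \cite{oai}. On the other hand this complex need not be a wedge of spheres \cite{sh04}. Maginnis and Onofrei \cite{mo} analyzed $\Dd_p(G)$ for groups of parabolic characteristic $p$ in which suitable centralizers have components of Lie type. There the nonprojective summands of the reduced Lefschetz module still come from Steinberg modules, and their vertices are the defect groups of their blocks.

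The second description leads to the open intervals
$$\Ii(A,G)=\{H \mid A<H<G\}$$
of the subgroup lattice. When $A$ is a Sylow $p$-subgroup, the members of $\Ii(A,G)$ are parabolic subgroups in the sense of \cite{mo}. Kratzer and Th\'evenaz \cite{kt} proved that if $G$ is solvable, then $\Ii(A,G)$ has the homotopy type of a wedge of spheres (a point counts as the empty wedge). In 2003, Shareshian \cite{sh03} conjectured that this holds for every finite group $G$ and every proper subgroup $A$. He proved that in a minimal counterexample either $G$ is almost simple, or $A$ is a complement to the unique minimal normal subgroup of $G$, which is nonabelian. The conjecture would provide a topological obstruction to representing a finite lattice as an interval in the subgroup lattice of a finite group. That representation problem goes back to P\'alfy and Pudl\'ak \cite{pp}; see also \cite{bl} and \cite{asc}. We know of no earlier counterexample to the conjecture.

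We show that the conjecture is false, and that intervals are as complicated as arbitrary finite complexes. Our main result is Theorem \ref{main}. For every nonempty finite simplicial complex $X$, it provides a finite group $G$ with a solvable subgroup $A$ such that
$$\Ii(A,G)\ \simeq\ \bigvee_{6}\ \Sigma^2X .$$
The only nonabelian composition factor of $G$ is $A_5$. Consequently every prime occurs as torsion in the homology of an interval, and there are intervals which are rationally acyclic but not contractible. The conjecture fails even for $A=1$. In Theorem \ref{full} we find a finite group $G$ for which an iterated suspension of $X$ is a wedge summand of $\Ii(1,G)$.

The construction of the interval respects any finite group of symmetries of $X$, and it multiplies the reduced Lefschetz module by $6$. We use this to prescribe the vertices of the indecomposable summands. In Theorem \ref{centric} we also prescribe the component, in a nonprincipal block, of the chain complex of $\Dd_p(G)$ under the action of an extension of $G$.

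The proof of the main theorem has two parts. In the first, $G$ is a twisted wreath product of $A_5$ by $A$, formed from a homomorphism $\theta$ of a subgroup of $A$ into ${\rm Aut}(A_5)$. The use of such products to produce intervals, and the description of their diagonal subgroups by the extensions of $\theta$, are due to Baddeley and Lucchini \cite{bl} and to Aschbacher \cite{asc}. The case of interest in those papers is the one where the image of $\theta$ contains the inner automorphisms. We take the image to be generated by a transposition. The interval is then much larger than the poset of extensions of $\theta$, but we can still determine its homotopy type. In the second part we show that the extensions of a single homomorphism onto a group of order two can form a poset of any finite homotopy type.

The classification of the finite simple groups is not used. We make no claim about intervals in almost simple groups, nor about realizing $X$ without suspension.

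\medskip
All groups and complexes are finite. We write $H:K$ for a split extension with normal subgroup $H$, and $H\wr K$ for the regular wreath product. The letter $\fk$ denotes an algebraically closed field of characteristic $p$.

\medskip
Section $2$ contains the facts on posets that we need. In Section $3$ we determine the homotopy type of the interval in the twisted wreath product. The posets of extensions are constructed in Section $4$, where the main theorem is proved. Section $5$ treats the whole subgroup lattice. The applications to parabolic subgroups and to Lefschetz modules are in Section $6$.

\section{Posets of subgroups}

We fix our terminology, quote two results from the literature, and carry out a small computation in $A_5$.

\subsection*{Notation and known results}

Topological statements about a poset refer to its order complex, whose simplices are the chains. Let $\Gamma$ be a group. A {\it $\Gamma$-complex} is a nonempty simplicial complex with a simplicial action of $\Gamma$ in which the stabilizer of each simplex fixes it pointwise. A complex is a {\it flag complex} if every set of pairwise adjacent vertices is a simplex. Every barycentric subdivision is a flag complex.

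\begin{ntn}
For an element $x$ of a $\Gamma$-poset $\Xx$, we write $\Gamma_x$ for its stabilizer and $\Xx_{\le x}$ for the set of elements $y\le x$. The join $\Xx*\Yy$ of two posets is their disjoint union, with every element of $\Xx$ placed below every element of $\Yy$. Its order complex is the join of the two order complexes. If $Y$ is a wedge of $m$ spheres of dimension $n\ge 0$ and $X$ is nonempty, then $Y*X$ is homotopy equivalent to a wedge of $m$ copies of the suspension $\Sigma^{n+1}X$.

The augmented chain complex of a $\Gamma$-complex $X$ is denoted $\tC_*(X;\fk)$. The {\it reduced Lefschetz module} is the element
$$\tL_\Gamma(X;\fk)=\sum_{n\ge -1}(-1)^n\,\tC_n(X;\fk)$$
of the Green ring of $\fk\Gamma$. It depends only on the $\Gamma$-homotopy type of $X$.
\end{ntn}

\begin{thm}[{\cite[Sect. 1]{qu78}, \cite[Thm. 1]{tw}}]\label{fiber}
Let $f,g:\Xx\to\Yy$ be maps of $\Gamma$-posets.
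\begin{itemize}
\item[(i).] If $f(x)\le g(x)$ for all $x\in \Xx$, then $f$ and $g$ are $\Gamma$-homotopic.
\item[(ii).] If $f^{-1}(\Yy_{\le y})$ is $\Gamma_y$-contractible for all $y\in\Yy$, then $f$ is a $\Gamma$-homotopy equivalence.
\end{itemize}
\end{thm}

The complements to a normal subgroup form an antichain. The homotopy complementation formula of Bj\"orner and Walker therefore takes the following form.

\begin{thm}[\cite{bw}, see also \cite{kt}]\label{compl}
Let $K$ be a proper nontrivial normal subgroup of $G$. Then
$$\Ii(1,G)\simeq\bigvee_{H}\Sigma\bigl(\Ii(1,H)*\Ii(H,G)\bigr),$$
where $H$ runs over the complements to $K$ in $G$.
\end{thm}

\begin{num}\label{split}
We call a group {\it split solvable} if it is solvable and has a chief series in which every factor has a complement in the corresponding quotient. For such a group $A$, of chief length $n\ge2$, the poset $\Ii(1,A)$ is homotopy equivalent to a nonempty wedge of spheres of dimension $n-2$; see \cite{kt}. This follows from Theorem \ref{compl} by induction, because a complement to an abelian minimal normal subgroup is a maximal subgroup.
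\end{num}

\subsection*{Invariant subgroups of the alternating group of degree five}

\begin{ntn}
From now on $S=A_5$, and we identify ${\rm Aut}(S)$ with $S_5$ acting by conjugation. Let $t$ be the transposition $(1\,2)$ and let $T=\langle t\rangle$. For $J\le S_5$ set
$$\Ff(J)=\{Y\mid 1<Y<S \text{ and } J \text{ normalizes } Y\}.$$
Let $\Pi$ be the poset of partitions of a set of size four into two or three blocks, ordered by refinement. Its order complex is a connected graph with $13$ vertices and $18$ edges. Thus $\Pi$ is homotopy equivalent to a wedge of six circles.
\end{ntn}

\begin{lem}\label{a5}
The poset $\Ff(T)$ is homotopy equivalent to $\Pi$. If $J$ is a solvable subgroup of $S_5$ which properly contains $T$, then $\Ff(J)$ is contractible.
\end{lem}

\begin{proof}
The map $Y\mapsto YT$ is an isomorphism from $\Ff(T)$ to $\Ii(T,S_5)$. A transitive subgroup of $S_5$ which contains a transposition is $S_5$. Hence the orbits of any $H\in\Ii(T,S_5)$ form a partition which has at least two blocks and is strictly coarser than $12|3|4|5$. These partitions form a copy of $\Pi$. Sending $H$ to the direct product of the symmetric groups on its orbits is an order preserving retraction onto this copy, and the image of $H$ contains $H$. The first assertion follows from Theorem \ref{fiber}(i).

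For the second, let $J_0=J\cap S$. This group is nontrivial and solvable, so $J_0\in\Ff(J)$. If $Y\in\Ff(J)$, then $YJ_0$ is a $J$-invariant subgroup in which $Y$ is normal. It is proper since $S$ is simple. The poset maps $Y\le YJ_0\ge J_0$ contract $\Ff(J)$.
\end{proof}

\section{The structure of the intervals in twisted wreath products}

Throughout this section $A$ is a solvable group, $B$ is a subgroup of $A$, and $\theta:B\to T$ is a surjective homomorphism. A group $\Gamma$, possibly trivial, acts on $A$ by automorphisms. We assume that $\Gamma$ {\it preserves} $\theta$, meaning that $\gamma(B)=B$ and $\theta(\gamma(b))=\theta(b)$ for all $\gamma\in\Gamma$ and $b\in B$.

\begin{dft}
An {\it extension} of $\theta$ is a homomorphism $\phi:C\to S_5$, where $B\le C\le A$, whose restriction to $B$ is $\theta$. We write $\phi\le\phi'$ if $\phi$ is a restriction of $\phi'$. We call $\phi$ {\it small} if $\phi(C)=T$, and {\it large} otherwise. Let $\Ee(A,\theta)$ be the poset of small extensions other than $\theta$ itself. The group $\Gamma$ acts on extensions by $\gamma\phi=\phi\circ\gamma^{-1}$.
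\end{dft}

\begin{ntn}\label{wreath}
The functions $f:A\to S$ form a group under pointwise multiplication, on which $A$ acts by $(af)(x)=f(xa)$. For an extension $\phi:C\to S_5$ we have the $A$-invariant subgroup
$$K_\phi=\{f\mid f(cx)=\phi(c)f(x)\phi(c)^{-1}\ \text{ for all } c\in C,\ x\in A\}.$$
Evaluation on representatives of the cosets $Cx$ shows that $K_\phi\cong S^{|A:C|}$. Set $K=K_\theta$. The {\it twisted wreath product} is the group $G(A,\theta)=K:A$. The action of $\Gamma$ on $A$ extends to $G(A,\theta)$ by the rule $\gamma f=f\circ\gamma^{-1}$.

Let $\Ll$ be the poset of $A$-invariant subgroups $M$ with $1<M<K$. The map $M\mapsto MA$ is an isomorphism of $\Gamma$-posets from $\Ll$ to $\Ii(A,G(A,\theta))$.

For an $A$-invariant subgroup $M\le K$ put $\pi(M)=\{f(1)\mid f\in M\}$. By invariance, $\pi(M)=\{f(x)\mid f\in M\}$ for every $x\in A$. In particular $\pi(M)\ne1$ if $M\ne1$. Note also that $\pi(\gamma M)=\pi(M)$ for $\gamma\in\Gamma$.
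\end{ntn}

\begin{num}\label{delta}
Given an extension $\phi:C\to S_5$ and $s\in S$, the group $K_\phi$ contains the function which sends $c\in C$ to $\phi(c)s\phi(c)^{-1}$ and is trivial outside $C$. In particular $\pi(K_\phi)=S$.
\end{num}

The next lemma is known, see \cite{bl} and \cite{asc}. We give the short proof, in which the image of $\theta$ plays no role.

\begin{lem}\label{diag}
The map $\phi\mapsto K_\phi$ is an order reversing isomorphism from the poset of extensions of $\theta$ to the poset of $A$-invariant subgroups $M\le K$ with $\pi(M)=S$.
\end{lem}

\begin{proof}
Let $M$ be such a subgroup. For $x\in A$, evaluation at $x$ is a surjection $\pi_x:M\to S$. Let $C$ be the set of $c\in A$ with $\ker\pi_c=\ker\pi_1$. For $c\in C$ there is a unique $\phi(c)\in S_5$ with $f(c)=\phi(c)f(1)\phi(c)^{-1}$ for all $f\in M$. Applying this to $xf$ gives
$$f(cx)=\phi(c)f(x)\phi(c)^{-1}\qquad (f\in M,\ x\in A).$$
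It follows that $C$ is a subgroup, that $\phi$ is an extension of $\theta$, and that $M\le K_\phi$.

We have $\pi_x(f)=\pi_1(xf)$ and $\pi_y(f)=\pi_{yx^{-1}}(xf)$. So $\pi_x$ and $\pi_y$ have the same kernel exactly when $Cx=Cy$. Surjections onto nonabelian simple groups with pairwise distinct kernels are jointly surjective. Hence $|M|\ge|S|^{|A:C|}$, and $M=K_\phi$.

If we start from $M=K_{\phi'}$, the functions in \ref{delta} show that this procedure returns $\phi'$. Thus our map is bijective. If $K_{\phi'}\le K_\phi$, the procedure applied to $K_{\phi'}$ returns a homomorphism which restricts to $\phi$, so $\phi\le\phi'$. The converse implication is clear.
\end{proof}

Let $\Pp=\{M\in\Ll\mid\pi(M)\ne S\}$. This subposet is closed under passage to smaller members of $\Ll$. For an extension $\phi$ let $\Pp_\phi=\{M\in\Pp\mid M\le K_\phi\}$, so that $\Pp_\theta=\Pp$.

\begin{lem}\label{proj}
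For every extension $\phi:C\to S_5$, the map $\pi:\Pp_\phi\to\Ff(\phi(C))$ is a $\Gamma_\phi$-homotopy equivalence, where $\Gamma_\phi$ acts trivially on the target.
\end{lem}

\begin{proof}
Let $M\in\Pp_\phi$ and $c\in C$. Then
$$\pi(M)=\{f(c)\mid f\in M\}=\phi(c)\pi(M)\phi(c)^{-1},$$
so $\pi(M)\in\Ff(\phi(C))$. For $Y\in\Ff(\phi(C))$ define
$$K_\phi(Y)=\{f\in K_\phi\mid f(A)\subseteq Y\}.$$
This subgroup is invariant under $A$ and under $\Gamma_\phi$. We have $\pi(K_\phi(Y))=Y$ by \ref{delta}, and $M\le K_\phi(\pi(M))$ for $M\in\Pp_\phi$. Now apply Theorem \ref{fiber}(i).
\end{proof}

We can now describe the whole interval.

\begin{thm}\label{interval}
Let $A$ be a solvable group, let $\theta$ be a homomorphism from a subgroup of $A$ onto $T$, and let $\Gamma$ act on $A$ preserving $\theta$. Then $\Ii(A,G(A,\theta))$ is $\Gamma$-homotopy equivalent to $\Pi*\Ee(A,\theta)$, where $\Gamma$ acts trivially on $\Pi$.
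\end{thm}

\begin{proof}
Write $\Ee=\Ee(A,\theta)$ and $\Ll'=\Pp\cup\{K_\phi\mid\phi\in\Ee\}$. By Lemma \ref{diag}, the members of $\Ll$ outside $\Ll'$ are the groups $K_\phi$ with $\phi$ large.

\medskip
{\it Step 1: The inclusion $\Ll'\hookrightarrow\Ll$ is a $\Gamma$-homotopy equivalence.}

We apply Theorem \ref{fiber}(ii). The fiber below a member of $\Ll'$ is a cone on that member. Let $\phi:C\to S_5$ be large. Every $\phi'\ge\phi$ is also large, so the fiber below $K_\phi$ is $\Pp_\phi$. The group $\phi(C)$ is solvable and properly contains $T$. By Lemmas \ref{a5} and \ref{proj}, the poset $\Pp_\phi$ is $\Gamma_\phi$-contractible.

\medskip
{\it Step 2: If $\phi\in\Ee$, then $\Pp\cup\Ll'_{\le K_\phi}$ is $\Gamma_\phi$-contractible.}

A chain in this poset lies in $\Pp$ if its largest member does, and otherwise it lies in $\Ll'_{\le K_\phi}$. Hence the order complex is the union of the order complexes of $\Pp$ and of $\Ll'_{\le K_\phi}$. These meet in the order complex of $\Pp_\phi$.

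Since $\phi$ and $\theta$ both have image $T$, Lemma \ref{proj} shows that $\pi$ maps both $\Pp_\phi$ and $\Pp$ to $\Ff(T)$ by $\Gamma_\phi$-homotopy equivalences. So the inclusion $\Pp_\phi\hookrightarrow\Pp$ is a $\Gamma_\phi$-homotopy equivalence. As it is the inclusion of an invariant subcomplex, there is an equivariant strong deformation retraction of $\Pp$ onto $\Pp_\phi$. This extends by the identity to a deformation of the union onto $\Ll'_{\le K_\phi}$, which is a cone on $K_\phi$.

\medskip
{\it Step 3: The posets $\Ll'$ and $\Ff(T)*\Ee^{\rm op}$ are $\Gamma$-homotopy equivalent.}

Define $\psi:\Ll'\to\Ff(T)*\Ee^{\rm op}$ by $\psi(M)=\pi(M)$ for $M\in\Pp$, and $\psi(K_\phi)=\phi$ for $\phi\in\Ee$. This is a map of $\Gamma$-posets. The fiber below $Y\in\Ff(T)$ has the largest element $K_\theta(Y)$. The fiber below $\phi\in\Ee$ is the poset of Step 2. By Theorem \ref{fiber}(ii), $\psi$ is a $\Gamma$-homotopy equivalence.

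\medskip
A poset and its opposite have the same order complex, and $\Ff(T)\simeq\Pi$ by Lemma \ref{a5}. The theorem follows.
\end{proof}

\section{Posets of extensions and the main theorem}

In this section we show that $\Ee(A,\theta)$ can have any equivariant homotopy type. We fix a flag $\Gamma$-complex $X$ with vertex set $I$. Let $\Omega$ be the set of ordered pairs $(i,j)$ of distinct nonadjacent vertices.

Each pair in $\Omega$ will be recorded by commutators in a $2$-group of class at most two. This requires a large central subgroup, while $\theta$ can only detect a group of order two. We resolve the conflict by using a group of operators for which the central subgroup has a unique minimal submodule.

\subsection*{A group of operators}

\begin{ntn}
Let $P$ be the elementary abelian $2$-group with basis $\{g_{ij}\mid(i,j)\in\Omega\}$. Let $R$ be the ring of functions $P\to\FF_4$ under pointwise operations. The group $P$ acts on $R$ by translation. Let $\sigma$ be the automorphism $w\mapsto\overline w=w^2$ of $R$. Then $Q=P\times\langle\sigma\rangle$ is an abelian $2$-group of ring automorphisms of $R$. The unit group $R^\times$ is an elementary abelian $3$-group, and $u\overline u=1$ for all $u\in R^\times$. Set
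$$N=R^\times:Q .$$
We use two $\FF_2N$-module structures on $R$, and $Q$ acts naturally on both. In the module $W$ the group $R^\times$ acts by multiplication. In the module $Z$ it acts trivially.
\end{ntn}

\begin{lem}\label{modules}
The following hold.
\begin{itemize}
\item[(i).] The $\FF_2Q$-module $R$ is free of rank one.
\item[(ii).] Every nonzero submodule of $Z$ contains the element $1\in R$.
\item[(iii).] The submodules of $W^I=W\otimes\FF_2^I$ are the $W\otimes E$, for subspaces $E\le\FF_2^I$.
\item[(iv).] There is no nonzero $\FF_2N$-homomorphism from $W$ to $Z$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\omega$ generate $\FF_4^\times$. The functions which are supported at one point, with value $\omega$ or $\overline\omega$ there, form an $\FF_2$-basis of $R$. The group $Q$ permutes this basis regularly, which gives (i). The fixed points of $Q$ in $R$ are $0$ and $1$. Since $Q$ is a $2$-group, (ii) follows.

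Every function supported at one point is a difference of two units, so $R^\times$ spans $R$. Thus a submodule of $W$ is a $P$-invariant ideal of $R$, and must be $0$ or $R$. An endomorphism of $W$ is multiplication by a $Q$-invariant element of $R$. Hence $W$ is irreducible with endomorphism ring $\FF_2$, which gives (iii). Finally, (iv) holds because $W$ is irreducible and $R^\times$ acts nontrivially on it.
\end{proof}

\subsection*{A solvable group attached to a flag complex}

\begin{ntn}\label{gadget}
Define a biadditive map $c:W^I\times W^I\to Z$ by
$$c(x,y)=\sum_{(i,j)\in\Omega}g_{ij}\,(x_i\overline{y_j}).$$
It is $N$-equivariant, because $u\overline u=1$ for $u\in R^\times$ and because $Q$ is abelian. Let $U$ be the set $W^I\times Z$ with the group law
$$(x,z)(y,z')=(x+y,\ z+z'+c(x,y)).$$
We identify $Z$ with the central subgroup of pairs $(0,z)$. The group $N$ acts componentwise on $U$, by automorphisms. The element $\zeta=(0,1)$ is a central involution of $U:N$. Set
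$$A=U:N,\qquad B=\langle\zeta\rangle\times N,$$
and let $\theta:B\to T$ be the surjection with kernel $N$. The group $A$ is a solvable $\{2,3\}$-group.
\end{ntn}

\begin{num}
The group $\Gamma$ permutes $\Omega$. Hence it acts on $P$, on $R$ and on $N$, and we have $\gamma g_{ij}\gamma^{-1}=g_{\gamma i,\gamma j}$ as operators on $R$. Let $\Gamma$ act on $W^I$ by $(\gamma x)_{\gamma i}=\gamma(x_i)$. Then $c(\gamma x,\gamma y)=\gamma\, c(x,y)$. Therefore $\Gamma$ acts on $A$ by automorphisms. It fixes $\zeta$ and stabilizes $N$, so it preserves $\theta$.
\end{num}

For a subspace $E\le\FF_2^I$, let $\supp(E)$ be the set of $i\in I$ such that $a_i\neq 0$ for some $a\in E$.

\begin{prop}\label{ext}
With the notation of \ref{gadget}, the poset $\Ee(A,\theta)$ is $\Gamma$-homotopy equivalent to $X$.
\end{prop}

\begin{proof}
We first identify the poset, and then compare it with $X$.

\medskip
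{\it Step 1: $\Ee(A,\theta)$ is isomorphic to the poset of nontrivial $N$-invariant subgroups $D\le U$ with $\zeta\notin D$.}

If $\phi:C\to T$ extends $\theta$, then $\ker\phi$ contains $N$ and $C=\langle\zeta\rangle\times\ker\phi$. Conversely, since $\zeta$ is central, each subgroup of $A$ which contains $N$ but not $\zeta$ is the kernel of a unique small extension. The subgroups of $A$ containing $N$ are the groups $DN$, with $D$ an $N$-invariant subgroup of $U$. The case $D=1$ gives $\theta$.

\medskip
{\it Step 2: These subgroups are the groups $D_E=\{(x,0)\mid x\in W\otimes E\}$, where $0\ne E\le\FF_2^I$ and $\supp(E)$ is a simplex of $X$.}

If $\supp(E)$ is a simplex, then $c(x,y)=0$ for all $x,y\in W\otimes E$. So $D_E$ is an $N$-invariant subgroup, and it does not contain $\zeta$.

Conversely, let $D$ be as in Step 1. By Lemma \ref{modules}(ii), $D$ meets $Z$ trivially. Hence $D$ projects isomorphically onto a submodule of $W^I$, which is $W\otimes E$ for some $E\ne0$ by Lemma \ref{modules}(iii). In particular $D$ is abelian, so $c(x,y)=c(y,x)$ for all $x,y\in W\otimes E$. Take $a,b\in E$ and $w\in R$, and put $x=w\otimes a$ and $y=1\otimes b$. We obtain
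$$0=c(x,y)+c(y,x)=\Bigl(\sum_{(i,j)\in\Omega}\bigl(a_ib_j\,g_{ij}+b_ia_j\,g_{ij}\sigma\bigr)\Bigr)\,w .$$
The elements $g_{ij}$ and $g_{ij}\sigma$ of $Q$ are all distinct, and $\FF_2Q$ acts faithfully on $R$ by Lemma \ref{modules}(i). Therefore $a_ib_j=0$ for all $(i,j)\in\Omega$ and all $a,b\in E$. This says that the vertices in $\supp(E)$ are pairwise adjacent. Since $X$ is a flag complex, $\supp(E)$ is a simplex.

Now $c$ vanishes on $W\otimes E$, so $D$ is the graph of an $\FF_2N$-homomorphism $W\otimes E\to Z$. This homomorphism is zero by Lemma \ref{modules}(iv), and $D=D_E$.

\medskip
{\it Step 3: The poset of these subspaces $E$ is $\Gamma$-homotopy equivalent to $X$.}

The map $E\mapsto\supp(E)$ goes to the poset of nonempty simplices of $X$. In the other direction, send a simplex $\tau$ to the coordinate subspace $\FF_2^\tau$. We have $\supp(\FF_2^\tau)=\tau$ and $E\le\FF_2^{\supp(E)}$. These two maps are equivariant, as are the identifications in Steps 1 and 2. Theorem \ref{fiber}(i) completes the proof.
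\end{proof}

\subsection*{The homotopy types of intervals}

\begin{thm}\label{main}
Let $\Gamma$ be a finite group and let $X$ be a finite $\Gamma$-complex. There is a finite group $G=K:A$, where $K$ is a direct power of $A_5$ and $A$ is a solvable $\{2,3\}$-group, and there is an action of $\Gamma$ on $G$ stabilizing $A$, such that $\Ii(A,G)$ is $\Gamma$-homotopy equivalent to $\Pi*X$. In particular
$$\Ii(A,G)\simeq\bigvee_6\Sigma^2X ,$$
and $\tH_{n+2}(\Ii(A,G);\ZZ)\cong\tH_n(X;\ZZ)^{6}$ as $\ZZ\Gamma$-modules, for all $n$.
\end{thm}

\begin{proof}
Replace $X$ by its barycentric subdivision. Take $A$ and $\theta$ from \ref{gadget}, and let $G=G(A,\theta)$. Theorem \ref{interval} and Proposition \ref{ext} give the equivalence with $\Pi*X$. The remaining assertions hold because $\Pi$ has trivial action and is homotopy equivalent to a wedge of six circles.
\end{proof}

\begin{cor}
Shareshian's conjecture is false. For every integer $m\ge2$ there is an interval $\Ii(A,G)$ whose reduced integral homology is $(\ZZ/m)^6$ in degree three and zero in all other degrees. There is also an interval with torsion free homology which is not homotopy equivalent to a wedge of spheres.
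\end{cor}

\begin{proof}
For the first example, let $X$ be a triangulation of a circle with a disc attached by a map of degree $m$. For the second, let $X$ be a triangulation of the complex projective plane. The operation ${\rm Sq}^2$ is nonzero on the mod $2$ cohomology of $\Sigma^2X$, while it vanishes on a wedge of spheres.
\end{proof}

\section{The whole subgroup lattice}

Theorem \ref{compl} relates $\Ii(A,G)$ to $\Ii(1,G)$, but the corresponding wedge summand is contractible whenever $\Ii(1,A)$ is. We avoid this by enlarging $A$ to a split solvable group, without changing the poset of extensions.

\begin{num}\label{monomial}
Let $H$ be split solvable, as defined in \ref{split}. If $V$ is a semisimple module for $H$ over a prime field, then $V:H$ is split solvable, as one sees by factoring out the simple summands one at a time.

Let $r$ be a prime. Choose a prime $\ell\equiv1\pmod 4$ which does not divide $r|H|$. Let $\mu$ be the group of $\ell$-th roots of unity in characteristic $r$, and let $\FF=\FF_r(\mu)$. Set
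$$H^\sharp=\mu\wr H,\qquad V=\{v:H\to\FF\}.$$
The group $H^\sharp$ is split solvable, by Maschke's theorem and the previous paragraph. It acts on $V$, the base group by pointwise multiplication and $H$ by left translation.

The coordinate lines of $V$ are irreducible $\FF_r$-modules for the base group. They have distinct kernels, and $H$ permutes them regularly. Hence $V$ is an irreducible $\FF_rH^\sharp$-module, and its restriction to $H$ is free.
\end{num}

\begin{lem}\label{enlarge}
Let $A$ be a solvable group and let $\theta$ be a homomorphism from $B\le A$ onto $T$. There is a split solvable group $A^*$, and a homomorphism $\theta^*$ from a subgroup of $A^*$ onto $T$, such that $\Ee(A^*,\theta^*)\cong\Ee(A,\theta)$. If $p$ is a prime not dividing $|A|$, then $A^*$ can be chosen to be a $p'$-group.
\end{lem}

\begin{proof}
We first embed $A$ in a split solvable group, by induction on the order of an arbitrary solvable group. Let $A_0$ be a minimal normal subgroup of $A$, of order $r^d$, and suppose that $\overline A=A/A_0$ lies in a split solvable group $H$. By the Kaloujnine--Krasner embedding, $A$ is isomorphic to a subgroup of
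$$A_0\wr\overline A=(\FF_r\overline A)^d:\overline A .$$
The module $V$ of \ref{monomial} is free for $\overline A$, so this wreath product embeds in $V^d:H^\sharp$. The latter group is split solvable.

We may therefore assume that $A\le H$ with $H$ split solvable. Apply \ref{monomial} with $r=2$. We have $|\FF^\times|\equiv3\pmod4$, so there is an element $\alpha\in\FF^\times\setminus\mu$. Let $v\in V$ take the value $1$ on $A$ and the value $\alpha$ on $H\setminus A$.

Suppose that $\rho h$ fixes $v$, where $\rho$ is in the base group and $h\in H$. Comparing values modulo $\mu$ gives $hA=A$. Then $h$ fixes $v$, and $\rho=1$ because $v$ vanishes nowhere. So the stabilizer of $v$ in $H^\sharp$ is exactly $A$.

Let $V^*={\rm Hom}(V,\FF_2)$, and set $A^*=V^*:H^\sharp$. This group is split solvable. Define
$$\theta^*:V^*B\to T,\qquad \theta^*(\xi b)=t^{\xi(v)}\,\theta(b)\qquad(\xi\in V^*,\ b\in B).$$
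This is a homomorphism because $B$ fixes $v$. A small extension of $\theta^*$ is defined on a group $V^*C$ with $B\le C\le H^\sharp$. Since $T$ is abelian, its restriction to $V^*$ is $C$-invariant. Hence $C$ fixes $v$, so $C\le A$, and restriction to $C$ gives a small extension of $\theta$. Conversely, a small extension $\phi:C\to T$ of $\theta$ gives the small extension $\xi c\mapsto t^{\xi(v)}\phi(c)$ of $\theta^*$. These two operations are inverse isomorphisms of posets.

The only primes which divide $|A^*|$ but not $|A|$ are the auxiliary primes $\ell$, and these can be chosen different from $p$.
\end{proof}

\begin{thm}\label{full}
Let $X$ be a nonempty finite simplicial complex. There are a finite group $G$, an integer $m$ and a finite complex $Y$ such that
$$\Ii(1,G)\simeq\Sigma^mX\vee Y .$$
Given a prime $p\ge7$, the group $G$ can be chosen to be a $p'$-group.
\end{thm}

\begin{proof}
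By Proposition \ref{ext} and Lemma \ref{enlarge}, there are a split solvable $p'$-group $A^*$ and a homomorphism $\theta^*$ with $\Ee(A^*,\theta^*)\simeq X$. Let $G=G(A^*,\theta^*)$, and let $n$ be the chief length of $A^*$; by construction $n\geq 2$. The subgroup $A^*$ is a complement to the normal subgroup $K$ of $G$. By Theorem \ref{compl},
$$\Sigma\bigl(\Ii(1,A^*)*\Ii(A^*,G)\bigr)$$
is a wedge summand of $\Ii(1,G)$. By \ref{split} and Theorem \ref{interval}, this summand is homotopy equivalent to a nonempty wedge of copies of $\Sigma^{n+2}X$.
\end{proof}

\section{Applications: parabolic subgroups and Lefschetz modules}

We return to the two generalizations of the building which were described in the Introduction.

\subsection*{Parabolic subgroups}

As in \cite{mo}, a subgroup of $G$ is {\it parabolic} if it contains a Sylow $p$-subgroup, and $G$ has {\it characteristic $p$} if $C_G(O_p(G))\le O_p(G)$. This condition implies parabolic characteristic $p$; see \cite[Sect. 2]{mo}.

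\begin{cor}
Let $p\ge7$ and let $X$ be a nonempty finite simplicial complex. There is a finite group $G$ of characteristic $p$, with Sylow $p$-subgroup $P$, such that an iterated suspension of $X$ is a wedge summand of the poset $\Ii(P,G)$ of parabolic subgroups.
\end{cor}

\begin{proof}
Let $G_0$ be the $p'$-group given by Theorem \ref{full}, and let $G=C_p\wr G_0$. The base group $P$ is a normal Sylow $p$-subgroup which contains its centralizer, and $\Ii(P,G)\cong\Ii(1,G_0)$.
\end{proof}

\subsection*{The reduced Lefschetz module of an interval}

\begin{num}\label{burnside}
Every virtual permutation module $\sum_H n_H\,\fk[\Gamma/H]$ is the reduced Lefschetz module of a graph with $\Gamma$-action. Start with one fixed vertex. If $n_H>0$, add $n_H$ orbits of type $\Gamma/H$ of isolated vertices. If $n_H<0$, add $|n_H|$ orbits of type $\Gamma/H$ of circuits of length three through the fixed vertex.
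\end{num}

\begin{prop}
Let $M$ be a virtual permutation module for $\fk\Gamma$. There is a finite group $G$ with an action of $\Gamma$, and a $\Gamma$-invariant subgroup $A$, such that $\tL_\Gamma(\Ii(A,G);\fk)=6M$. In particular, every indecomposable trivial source module occurs in the reduced Lefschetz module of some interval, and every $p$-subgroup of $\Gamma$ occurs as a vertex.
\end{prop}

\begin{proof}
Choose $X$ with $\tL_\Gamma(X;\fk)=M$ and apply Theorem \ref{main}. The augmented chain complex of a join is the tensor product of those of the factors, shifted by one. The reduced Euler characteristic of $\Pi$ is $-6$, so $\tL_\Gamma(\Pi*X;\fk)=6M$.
\end{proof}

\subsection*{The complex of p-centric and p-radical subgroups}

A $p$-subgroup $Q$ of $G$ is {\it $p$-radical} if $Q=O_p(N_G(Q))$, and it is {\it $p$-centric} if $Z(Q)$ is a Sylow $p$-subgroup of $C_G(Q)$. The poset $\Dd_p(G)$ consists of the nontrivial $p$-subgroups with both properties.

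The extended Steinberg modules in \cite{mo} arise from the action on $\Dd_p(G)$ of an extension of a group $G$ of Lie type, and their vertices are defect groups. If $G$ is solvable instead, then encoding a flag complex by commutators, as in Section $4$, allows us to prescribe the component in one block.

\begin{thm}\label{centric}
Let $\Gamma$ be a finite $p$-group and let $X$ be a finite $\Gamma$-complex. There is a solvable group $G$ with an action of $\Gamma$, and a nonprincipal block $b$ of $\fk[G:\Gamma]$, with the following properties.
\begin{itemize}
\item[(i).] The block $b$ has defect group $D=O_p(G):\Gamma$, and there is a vertex preserving Morita equivalence between $b$ and $\fk D$.
\item[(ii).] This equivalence carries the complex $b\,\tC_{*+1}(\Dd_p(G);\fk)$ to the inflation to $D$ of $\tC_*(X';\fk)$, where $X'$ is the second barycentric subdivision of $X$.
\end{itemize}
\end{thm}

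\begin{proof}
Subdivide $X$ once, so that it is a flag complex, and let $I$ and $\Omega$ be as in Section $4$.

\medskip
{\it Step 1: The group $G$.}

Choose a $\Gamma$-invariant function $s:\Omega\to\FF_p^\times$ with $s(j,i)=-s(i,j)$. For $p=2$ take $s=1$. For odd $p$ such a function exists because no element of $\Gamma$ interchanges two vertices.

Let $U$ be the extraspecial group with center $\langle z\rangle$ and generators $a_i$, $b_i$ for $i\in I$ and $a_{ij}$ for $(i,j)\in\Omega$, all of order $p$, in which
$$[a_i,b_i]=z,\qquad[a_{ij},a_{ji}]=z^{s(i,j)},$$
and all other pairs of generators commute. The group $\Gamma$ acts on $U$ by permuting the indices.

Put $v_i=a_i\prod_ja_{ij}$, the product being over those $j$ with $(i,j)\in\Omega$. Then $v_i$ and $v_j$ commute if and only if $(i,j)\notin\Omega$. Define homomorphisms $\chi_i:U\to\FF_p$ by $[v_i,u]=z^{\chi_i(u)}$. They are linearly independent, since $\chi_i(b_j)=\delta_{ij}$. For $\tau\subseteq I$ let $U_\tau=\bigcap_{i\in\tau}\ker\chi_i$, with $U_\emptyset=U$.

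Choose a prime $\ell\equiv1\pmod p$ and an element $\eta\in\FF_\ell^\times$ of order $p$. Let $u\in U$ act on $V=\FF_\ell^I$ by multiplying the coordinate $i$ by $\eta^{\chi_i(u)}$. Set $G=V:U$, with $\Gamma$ permuting the coordinates of $V$. Then $O_p(G)=U_I$ and $C_V(U_\tau)=\FF_\ell^\tau$.

\medskip
{\it Step 2: The members of $\Dd_p(G)$ contained in $U$ are the groups $U_\tau$, where $\tau$ is empty or a simplex of $X$.}

Every $p$-radical subgroup contains $O_p(G)$. Let $U_I\le Q\le U$. Then $Q$ is normal in $U$, and $N_G(Q)=C_V(Q):U$. Here $C_V(Q)=\FF_\ell^\tau$ with $\tau=\{i\mid\chi_i(Q)=0\}$, so that $O_p(N_G(Q))=U_\tau$. Hence the $p$-radical subgroups in $U$ are the $U_\tau$ with $\tau\subseteq I$.

The group $C_U(U_\tau)$ is a Sylow $p$-subgroup of $C_G(U_\tau)$. The commutator form of $U$ is nondegenerate, so $C_U(U_\tau)$ is generated by $z$ and the $v_i$ with $i\in\tau$. It lies in $U_\tau$ if and only if these $v_i$ commute, that is, if and only if $\tau$ is empty or a simplex.

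\medskip
{\it Step 3: The block $b$.}

Let $\varepsilon\in\fk^\times$ have order $\ell$. Define the character $\lambda(x)=\varepsilon^{\sum x_i}$ of $V$, and let $e\in\fk V$ be its idempotent. The stabilizer of $\lambda$ in $G:\Gamma$ is $V:D$. Extend $\lambda$ to this group by making it trivial on $D$. Then $\fk[V:D]e\cong\fk D$, so $e$ is a block of $V:D$ with defect group $D$.

By the Fong--Reynolds theorem, the sum $b$ of the conjugates of $e$ is a block of $G:\Gamma$ with defect group $D$. Moreover
$$M\mapsto\ind_{V:D}^{G:\Gamma}(\lambda\otimes M)$$
is a vertex preserving equivalence from $\fk D$-modules to modules in $b$. Its inverse is multiplication by $e$, followed by restriction to $D$. The block is nonprincipal since $\lambda\ne1$. This proves (i).

\medskip
{\it Step 4: The chain complex.}

Every Sylow $p$-subgroup of $G$ is $V$-conjugate to $U$. Hence each $n$-simplex of $\Dd_p(G)$ is $V$-conjugate to a unique chain
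$$U_{\tau_0}<\dots<U_{\tau_n},\qquad\tau_0\supset\dots\supset\tau_n .$$
The stabilizer of this chain in $V$ is $\FF_\ell^{\tau_n}$. So $e$ annihilates the span of its $V$-orbit if $\tau_n\ne\emptyset$, and maps this span onto a line if $\tau_n=\emptyset$. It also annihilates the trivial module in degree $-1$.

Thus $e\,\tC_n(\Dd_p(G);\fk)$ has a basis indexed by the chains $\tau_0\supset\dots\supset\tau_{n-1}$ of nonempty simplices of $X$. The face which omits $U_{\tau_n}$ is annihilated by $e$, so the boundary map is that of the barycentric subdivision of $X$. The group $O_p(G)$ fixes each basis element, and $\Gamma$ permutes them in the natural way. This proves (ii).
\end{proof}

\begin{num}
For $H\le\Gamma$, the inflation of $\fk[\Gamma/H]$ to $D$ is indecomposable with vertex $O_p(G):H$. By \ref{burnside}, the corresponding modules in $b$ can be made to occur in $\tL_{G:\Gamma}(\Dd_p(G);\fk)$ with any prescribed integer multiplicities. Hence a nonprincipal block can contain arbitrarily many nonprojective summands whose vertices are proper subgroups of the defect group. The groups in Theorem \ref{centric} do not have parabolic characteristic $p$, so this is consistent with \cite{mo}.
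\end{num}

\end{document}
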